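\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\EqSLP}{\mathsf{EqSLP}}
\newcommand{\coRP}{\mathsf{coRP}}

\title{The Bounded Skolem Problem without $p$-adic Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Bounded Skolem Problem one is given an integer linear recurrence sequence (LRS) and a number $N$ in binary, and must decide whether the sequence vanishes at some index $n\le N$. Bacik, Ouaknine and Worrell showed that at every fixed order this problem reduces to zero testing of arithmetic circuits, and so belongs to $\coRP$. Their proof rests on the $p$-adic Weierstrass Preparation Theorem, on Mahler series, and on a bound of van der Poorten and Schlickewei for the number of $p$-adic zeros of an LRS.

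We give a short proof of the same theorem that needs none of these. Modulo a prime power, we replace each of polynomially many subsequences by an integer polynomial, and we lift the roots of that polynomial one digit at a time. One elementary inequality bounds both the width of the search and the precision it consumes, in terms of the valuation of a single term of the sequence.
\end{abstract}

\section{Introduction}

Let $\uu=\langle u_n\rangle_{n=0}^\infty$ be a sequence of integers. It is a \emph{linear recurrence sequence} (LRS) of order at most $d$ if there are integers $a_0,\dots,a_{d-1}$, with $a_0\neq0$, such that
\begin{equation}\label{eq:rec}
u_{n+d}=a_{d-1}u_{n+d-1}+\dots+a_0u_n\qquad(n\in\N).
\end{equation}
As input to an algorithm, $\uu$ is presented by these coefficients and by $u_0,\dots,u_{d-1}$, all in binary.

\begin{problem}[Skolem Problem]
Decide whether a given LRS has a term equal to zero.
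\end{problem}

By the Skolem--Mahler--Lech Theorem \cite{Skolem,Mahler,Lech}, the indices of the zero terms form an ultimately periodic set, but no effective proof of this is known. The Skolem Problem is decidable up to order~4 \cite{MST,Ver} and open from order~5 onwards; see \cite{LOW} for a recent account. Chonev, Ouaknine and Worrell \cite{COW} placed it in $\mathsf{NP}^{\mathsf{RP}}$ up to order~4, by showing that only exponentially many indices need to be considered. This motivates the following variant.

\begin{problem}[Bounded Skolem Problem]
Decide, for a given LRS $\uu$ and a given $N\in\N$ in binary, whether one of $u_0,\dots,u_N$ is zero.
\end{problem}

Bacik, Ouaknine and Worrell \cite{BOW} proved that for each fixed order this variant lies in $\coRP$. They compute polynomially many candidate indices and test each with an arithmetic circuit. To find the candidates they interpolate subsequences of $\uu$ by analytic functions, and count the zeros of those functions in discs of $\mathbb C_p$ by the Weierstrass Preparation Theorem. The counts are made computable by comparing Taylor and Mahler coefficients. The number of discs is controlled by a bound of van der Poorten and Schlickewei \cite{vdPS}, and the working precision by a further estimate on derivatives. We know of no other proof.

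In this paper we prove their theorem using only integers and integer polynomials. We keep their overall plan: split the indices into residue classes, search digit by digit, and test the survivors. The simplification is in the middle step, which is the bulk of their argument. It turns out that no bound on the number of $p$-adic zeros in terms of the order is needed. The trivial estimate $v_p(x)\le\log_2|x|$, applied to one non-zero term $x$ of each subsequence, is enough. The whole proof consists of Lemmas~\ref{lem:period} and~\ref{lem:split}, Propositions~\ref{prop:interp} and~\ref{prop:lift}, and the paragraphs that combine them. It quotes only Chebyshev's bound on primes, Legendre's formula, and the randomised zero test for circuits.

The tools are classical. The binomial expansion in Section~\ref{sec:interp} is Skolem's \cite{Skolem}, and Hansel \cite{Hansel} used valuations of its polynomial truncations in his elementary proof of the Skolem--Mahler--Lech Theorem. Lifting roots through the substitutions $X\mapsto a+pX$ is a standard method for polynomials \cite{RR,BLQ}, and the inequality of Lemma~\ref{lem:split} occurs in essence in the work of Kopp, Randall, Rojas and Zhu \cite[Section~3]{KRRZ}. Nir \cite{Nir}, in finding integer roots of polynomials, gives a similar analysis of precision and also bounds a number of candidates by the valuation of a constant term. We prove the versions that we need. Our contribution is the observation that they apply to Skolem's truncations with bounds independent of the point of truncation, and that this yields the theorem of \cite{BOW}.

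\section{Preliminaries}

\subsection{Linear recurrence sequences}\label{sec:lrs}

Write $\|N\|$ for the bit length of $N$, and $\|\uu\|$ for the total bit length of $a_0,\dots,a_{d-1}$ and $u_0,\dots,u_{d-1}$. Throughout, $d$ is fixed, and the polynomial bounds denoted by $\poly(\cdot)$ may depend on it. Induction on \eqref{eq:rec} gives
\begin{equation}\label{eq:growth}
|u_n|\le 2^{(n+1)\|\uu\|}.
\end{equation}
Let $A$ be the companion matrix, which sends $(x_0,\dots,x_{d-1})^\top$ to $(x_1,\dots,x_{d-1},\sum_i a_ix_i)^\top$. Then $\det A=\pm a_0$ and
\[
u_n=\alpha A^n\beta,\qquad\text{where }\alpha=(1,0,\dots,0)\text{ and }\beta=(u_0,\dots,u_{d-1})^\top .
\]
By repeated squaring of $A$, one can therefore build in time $\poly(\|\uu\|,\|n\|)$ a circuit with gates $+,-,\times$ and constants $0,1$ that evaluates to $u_n$. The problem of deciding whether such a circuit evaluates to zero is called $\EqSLP$. Sch\"onhage \cite{Sch} showed that it is in $\coRP$.

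\subsection{Valuations and tapered polynomials}

Fix a prime $p$. For $x\in\Z$ let $v(x)$ be the exponent of $p$ in $x$, with $v(0)=\infty$. Legendre's formula gives $v(j!)=\sum_{i\ge1}\lfloor j/p^i\rfloor\le j$. For $P\in\Z[X]$ let $v(P)$ be the least valuation of a coefficient of $P$, so that $v(P)\le v(P(n))$ for every $n\in\Z$. Polynomials are stored as full lists of coefficients.

\begin{definition}
A polynomial $\sum_i c_iX^i\in\Z[X]$ is \emph{tapered} if $p^i$ divides $c_i$ for every $i$.
\end{definition}

\subsection{Interpolation modulo a prime power}\label{sec:interp}

From now on, $p$ is the least prime not dividing $a_0$, and $M$ is the least positive integer with $A^M\equiv I\pmod{p^2}$.

\begin{lemma}\label{lem:period}
The numbers $p$ and $M$ exist, are at most $\poly(\|\uu\|)$, and can be found in polynomial time.
\end{lemma}

\begin{proof}
Fewer than $\|\uu\|$ primes divide $a_0$, and by Chebyshev's bound the $m$-th prime is $O(m^2)$. Hence $p=O(\|\uu\|^2)$. Since $p\nmid\det A$, the matrix $A$ reduces to an element of the group $\mathrm{GL}_d(\Z/p^2\Z)$, so $M\le p^{2d^2}$. Exhaustive search finds both numbers.
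\end{proof}

\begin{proposition}\label{prop:interp}
Given $0\le\ell<M$ and $K\ge1$, one can compute in time $\poly(\|\uu\|,K)$ a tapered polynomial $P$ such that
\[
P(n)\equiv u_{Mn+\ell}\pmod{p^K}\qquad\text{for all }n\in\N .
\]
\end{proposition}

\begin{proof}
Write $A^M=I+p^2B$ and $\gamma_j=\alpha B^jA^\ell\beta\in\Z$. The binomial theorem gives
\[
u_{Mn+\ell}=\alpha(I+p^2B)^nA^\ell\beta\equiv\sum_{j<K}p^{2j}\gamma_j\binom nj\pmod{p^K}.
\]
As $v(j!)\le j$, Euclid's algorithm finds $e_j\in\{0,\dots,p^K-1\}$ with $e_j\,j!\equiv p^j\pmod{p^K}$. Put
\[
P(X)=\sum_{j<K}p^je_j\gamma_j\,X(X-1)\cdots(X-j+1).
\]
The $j$-th summand is divisible by $p^j$ and has degree at most $j$, so $P$ is tapered. Its value at $n$ is $p^je_j\gamma_j\,j!\binom nj$, which is congruent to $p^{2j}\gamma_j\binom nj$ modulo $p^K$. By Lemma~\ref{lem:period}, all the integers involved have $\poly(\|\uu\|,K)$ bits.
\end{proof}

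\section{Algorithm and Complexity Analysis}

We can now state and prove the theorem of Bacik, Ouaknine and Worrell.

\begin{theorem}\label{thm:main}
Fix $d\in\N$. On LRS of order at most $d$, the Bounded Skolem Problem has a polynomial-time disjunctive Turing reduction to $\EqSLP$, and it belongs to $\coRP$.
\end{theorem}

\subsection{Informal outline of the algorithm}

A zero of the subsequence $u_{Mn+\ell}$ is a root modulo $p^K$ of the polynomial $P$ of Proposition~\ref{prop:interp}. We want the lowest $R$ digits of that root in base $p$, where $R\le\|N\|$. So we remove the common power of $p$ from the coefficients of $P$, try each last digit $a$ by substituting $a+pX$ for $X$, and repeat.

Each removal uses up some of the precision $K$. The usual bound on the loss per digit is $\deg P$. That is of no use here, because $\deg P$ grows with $K$. For a tapered polynomial, however, both the loss per digit and the number of live branches are at most $v(P)$. Moreover $v(P)\le v(u_\ell)$ as soon as $K>v(u_\ell)$, and this bound does not depend on $K$. We can therefore choose $K$ in advance.

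\subsection{Proofs of complexity bounds}

\begin{lemma}\label{lem:split}
Let $P$ be a non-zero tapered polynomial and let $s=v(P)$. Then the polynomials
\[
P_a(X):=p^{-s}P(a+pX)\qquad(0\le a<p)
\]
are non-zero and tapered, and $\sum_a v(P_a)\le s$.
\end{lemma}

\begin{proof}
Let $Q=p^{-s}P\in\Z[X]$. Its reduction $\overline Q$ modulo $p$ is non-zero, and $\deg\overline Q\le s$ because $P$ is tapered. Fix $a$ and write $Q(a+X)=\sum_i b_iX^i$. Then $P_a=\sum_i b_ip^iX^i$ is tapered. Let $m_a\ge0$ be the multiplicity of $a$ as a root of $\overline Q$. Then $p\nmid b_{m_a}$, so $v(P_a)\le m_a$. Finally $\sum_a m_a\le\deg\overline Q\le s$.
\end{proof}

For a non-zero tapered polynomial $P$ and $R\in\N$, define a set of natural numbers by
\begin{equation}\label{eq:S}
S(P,R)=
\begin{cases}
\emptyset&\text{if }v(P)=0,\\
\{0\}&\text{if }v(P)>0\text{ and }R=0,\\
\bigcup_{a=0}^{p-1}\{a+pn': n'\in S(P_a,R-1)\}&\text{otherwise.}
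\end{cases}
\end{equation}

\begin{proposition}\label{prop:lift}
The set $S(P,R)$ has at most $v(P)$ elements, and it contains every integer $n$ with
\[
0\le n<p^R\qquad\text{and}\qquad v(P(n))>(R+1)\,v(P).
\]
It can be computed in time polynomial in $p$, $R$ and the bit length of $P$.
\end{proposition}

\begin{proof}
Let $s=v(P)$. We prove the first sentence by induction on $R$. If $s=0$ then $P$, being tapered, is a non-zero constant modulo $p$, so no $n$ qualifies. If $s>0$ and $R=0$ then only $n=0$ can qualify. In the remaining case $|S(P,R)|\le\sum_a v(P_a)\le s$ by induction and Lemma~\ref{lem:split}. Write a qualifying $n$ as $a+pn'$, with $0\le a<p$ and $0\le n'<p^{R-1}$. Then
\[
v(P_a(n'))=v(P(n))-s>Rs\ge R\,v(P_a),
\]
so $n'\in S(P_a,R-1)$ by induction, and $n\in S(P,R)$.

Now evaluate \eqref{eq:S} recursively. By Lemma~\ref{lem:split}, the valuations of the polynomials at any one depth sum to at most $s$. Only those of positive valuation make further calls, so there are at most $1+psR$ calls in all; and $s$ is at most the bit length of $P$. A polynomial at depth $r\le R$ is $P(z+p^rX)$ divided by a power of $p$, for some $0\le z<p^r$. Thus each call takes polynomial time.
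\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $p$, $M$ and the terms $u_0,\dots,u_{M-1}$. Let $R\in\N$ be least with $Mp^R>N$, so that $R\le\|N\|$. For each $0\le\ell<M$ we form a set $C_\ell$ of candidates.

If $u_\ell=0$, let $C_\ell=\{\ell\}$. Otherwise put
\[
w=v(u_\ell),\qquad K=(R+1)w+1,
\]
and take $P$ from Proposition~\ref{prop:interp}. Since $P(0)\equiv u_\ell\pmod{p^K}$ and $K>w$, we have $v(P)\le v(P(0))=w$. In particular $P\ne0$. Let $C_\ell=\{Mn+\ell:n\in S(P,R)\}$. By \eqref{eq:growth} we have $w\le M\|\uu\|$. So Lemma~\ref{lem:period} and Propositions~\ref{prop:interp} and~\ref{prop:lift} show that
\[
C=\{0,\dots,N\}\cap\bigcup_{\ell<M}C_\ell
\]
can be computed in time $\poly(\|\uu\|,\|N\|)$.

Suppose that $u_{Mn+\ell}=0$, where $Mn+\ell\le N$ and $0\le\ell<M$. If $u_\ell=0$, then $\ell$ is a zero of $\uu$ lying in $C$. If not, then $n<p^R$ and
\[
v(P(n))\ge K>(R+1)\,v(P),
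\]
so $Mn+\ell\in C$ by Proposition~\ref{prop:lift}. Thus $\uu$ has a zero in $\{0,\dots,N\}$ if and only if it has one in $C$.

The circuits for the terms $u_m$, $m\in C$, are the queries of the required disjunctive reduction. One of them evaluates to zero exactly when their product does (an empty product being $1$). This is a single instance of $\EqSLP$, so the problem is in $\coRP$.
\end{proof}

The function version in \cite{BOW} follows in the same way.

\begin{theorem}\label{thm:function}
Fix $d\in\N$. Given an LRS $\uu$ of order at most $d$ and $N\in\N$, the set $\{n\le N:u_n=0\}$ can be computed in $\mathsf{FP}^{\EqSLP}$, as a finite set together with arithmetic progressions cut off at $N$.
\end{theorem}

\begin{proof}
Fix $\ell<M$. If $u_{Mt+\ell}=0$ for all $t<d$, then the Cayley--Hamilton theorem for $A^M$ shows that $u_{Mn+\ell}=0$ for all $n$, and we output this progression. Otherwise choose $t<d$ with $u_{Mt+\ell}\neq0$. Construct $C_\ell$ as before, with $w=v(u_{Mt+\ell})\le dM\|\uu\|$ and with $P(t)$ in place of $P(0)$. Then $C_\ell$ contains every zero $Mn+\ell\le N$, and the oracle tells us which candidates are zeros.
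\end{proof}

The application to order~4 also carries over. It needs one further result, which we quote: for some polynomial $q$, every LRS $\uu$ of order at most~4 that has a zero has one of index at most $2^{q(\|\uu\|)}$. This comes from \cite[Appendix~C]{COW}; see \cite[Section~3.2]{BOW} for the passage to this form. Taking $N=2^{q(\|\uu\|)}$ in Theorem~\ref{thm:main} gives the following.

\begin{corollary}[\cite{BOW}]
Up to order $4$, the Skolem Problem is in $\coRP$.
\end{corollary}

\subsection{Pseudocode}

Algorithm~\ref{alg} lists the steps of the reduction in Theorem~\ref{thm:main}.

\begin{algorithm}[ht]
\caption{Reduction of an instance $(\uu,N)$ to $\EqSLP$}\label{alg}
\begin{algorithmic}[1]
\State $p\gets$ least prime not dividing $a_0$
\State $M\gets$ order of $A$ modulo $p^2$
\State $R\gets$ least natural number with $Mp^R>N$
\For{$\ell=0,\dots,M-1$}
  \If{$u_\ell=0$}
    \State $C_\ell\gets\{\ell\}$
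  \Else
    \State $P\gets$ polynomial of Proposition~\ref{prop:interp} for $\ell$ and $K=(R+1)\,v(u_\ell)+1$
    \State $C_\ell\gets\{Mn+\ell:n\in S(P,R)\}$, computed by \eqref{eq:S}
  \EndIf
\EndFor
\State \Return circuits for the terms $u_m$ with $m\in C_0\cup\dots\cup C_{M-1}$ and $m\le N$
\end{algorithmic}
\end{algorithm}

\subsection{An example}

To keep the numbers small, take $u_n=(n-25)(n-41)^2$ and $N=60$. The sequence satisfies
\[
u_{n+4}=4u_{n+3}-6u_{n+2}+4u_{n+1}-u_n,
\]
which gives $p=2$, $M=8$ and $R=3$. The proof works for any tapered polynomial satisfying the congruence of Proposition~\ref{prop:interp}, and here we can use $P=(8X+\ell-25)(8X+\ell-41)^2$.

For even $\ell$ we have $v(P)=0$. For $\ell=3,5,7$ we have $v(P_0)=v(P_1)=0$. None of these classes yields a candidate. For $\ell=1$, the calls with positive valuation are as follows.

\begin{center}
\begin{tabular}{cclc}
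\hline
depth $r$ & $n\bmod 2^r$ & polynomial & valuation\\
\hline
0 & 0 & $512(X-3)(X-5)^2$ & 9\\
1 & 1 & $8(X-1)(X-2)^2$ & 3\\
2 & 1 & $4(2X-1)(X-1)^2$ & 2\\
2 & 3 & $2X(2X-1)^2$ & 1\\
3 & 5 & $4X^2(4X+1)$ & 2\\
3 & 3 & $2X(4X-1)^2$ & 1\\
\hline
\end{tabular}
\end{center}

The total valuations at successive depths are $9,3,3,3$, which never increase, as Lemma~\ref{lem:split} requires. The double root needs no special treatment. We obtain $S(P,3)=\{3,5\}$, and hence the candidates $25$ and $41$.

\section{Conclusion}

The $\coRP$ bound for the Bounded Skolem Problem at fixed order follows from the binomial theorem and the fact that a non-zero polynomial over $\Z/p\Z$ has no more roots, with multiplicity, than its degree. The analytic method gives the finer information that $d-1$ candidates per non-zero subsequence suffice when $p>d+1$. Our bound is the valuation of one non-zero term, which may be larger but is still polynomial. All the steps before the final circuit test are deterministic, so a deterministic polynomial-time test for $u_n=0$, with $n$ in binary and the order fixed, would put the problem in $\mathsf P$.

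\end{document}
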